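# Compression at Every Ordinal: The Length Spectra of Infinitary Rewriting Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *spectrum* of an infinitary rewriting system is the set of ordinals that occur as the length of a shortest reduction between two terms. The compression property says that the spectrum contains no ordinal above $\omega$. Cerda and Saurin characterised this property for arbitrary rewriting of many-sorted infinitary terms. We determine all possible spectra in that setting, by three conditions on Cantor normal forms. It follows that compression to length $\alpha\ge1$ can be tested on reductions of length $\alpha+1$ exactly when $\alpha$ is an infinite power of $\omega$. For every other $\alpha\ge1$ we find the optimal test length.

We then answer their question on effectiveness. Compression is computable exactly when appending one root step is, and this covers cut-elimination in $\mu\mathsf{MALL}^\infty$. In general the answer is negative: some finite first-order system has the compression property, yet has a regular derivation with no hyperarithmetical compression. For finite systems the compression property is $\Pi^1_2$-complete.

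## 1 Introduction

A computation that never stops may still have a result. Printing a stream, unfolding a λ-term into its Böhm tree and eliminating the cuts of a non-wellfounded proof all build an infinite object in the limit. Infinitary rewriting [3, 7] lets the computation resume from that limit, so its reductions are indexed by countable ordinals. One would like to know which of these ordinals are really needed.

**The compression property.** A system has the *compression property* if every reduction can be replaced by one of length at most $\omega$ with the same endpoints. This holds for left-linear first-order systems with finite left-hand sides [7], infinitary λ-calculi [8], fully-extended left-linear higher-order systems [9], and cut-elimination in $\mu\mathsf{MALL}^\infty$ [12, 1].

Building on Endrullis et al. [4], Cerda and Saurin [1] introduced a framework in which the terms are many-sorted trees and the root steps are arbitrary. Their main theorem characterises compression by a property $\mathfrak Q$, which requires a commutation at every ordinal $\delta$ under an auxiliary hypothesis $\mathfrak P_\delta$. The classical proofs [13, §12.7] suggest that only the length $\omega+1$ matters. For arbitrary notions of reduction on infinitary λ-terms this is a theorem of Czajka [2, §6], which extends an argument of Endrullis and Polonsky [5].

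**Beyond length $\omega$.** These results concern the bound $\omega$, which non-left-linear systems can exceed [3]. One might expect a general principle: if reductions of length $\alpha+1$ compress to length $\alpha$, then all reductions do. This is false. Take two sorts $I,O$, symbols $a,b:I$, $g:I\to I$, $f:I\times I\to O$, $c:O$, $d:O\to O$, and the rules
$$a\to g(a),\qquad b\to g(b),\qquad c\to d(c),\qquad f(x,x)\to d^n(c)\quad(n\ge0).$$
No pair of terms needs exactly $\omega+2$ steps, but $f(a,b)$ needs $\omega\cdot2$ steps to reach $d^\omega$. So the set of necessary lengths can have gaps. We determine exactly which sets occur, and hence every valid implication between statements of the form "length $\alpha$ is needed".

**Effectiveness.** Cerda and Saurin ask whether a computable derivation can be compressed computably, and suggest that it can [1, §5]. For left-linear first-order systems, effective forms of compression are due to Ketema and Simonsen [10] and to Endrullis et al. [4]. We settle the general question.

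**Contributions and organisation of the paper.** Section 2 recalls the setting and identifies the ordinal annotations of [1] with bounds on length. Section 3 characterises compression to each infinite power of $\omega$ by a single condition on root steps. The argument there adapts Czajka's, and we claim no new idea for the case $\omega$. Section 4 proves the main result, the classification of spectra (Theorem 6), which to our knowledge is new. Section 5 treats effectiveness and complexity, and Section 6 concludes.

## 2 Infinitary rewriting: From lengths to coinduction

### 2.1 Terms and reductions

**Terms.** Fix a many-sorted signature whose symbols have finite arity. A *term space* is a set $T$ of well-sorted, possibly infinite trees such that $f(s_1,\dots,s_k)\in T$ iff all $s_i\in T$. Its elements are *terms*. Variables occurring in terms are treated as constants.

**Reductions.** A *rewriting system* is a nonempty term space with a set $\to_{\rm root}$ of pairs of terms of equal sort. A *step* $s\to t$ applies such a pair at a position $p$, and its *depth* is the length of $p$.

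A *reduction* of length $\mu$ consists of terms $(s_\xi)_{\xi\le\mu}$ and steps $s_\xi\to s_{\xi+1}$. It must be strongly convergent: as $\xi$ approaches a limit ordinal $\eta\le\mu$, the terms $s_\xi$ converge to $s_\eta$ and the depths tend to infinity. There are finitely many steps of each depth, since otherwise convergence fails at the supremum of the first $\omega$ of them. In particular $\mu$ is countable.

We write $\to^{\le\alpha}$, $\to^{<\alpha}$ and $\to^\infty$ for the existence of a reduction of length at most $\alpha$, less than $\alpha$, or arbitrary. The compression property is ${\to^\infty}={\to^{\le\omega}}$.

**The framework of Cerda and Saurin.** In [1], each premise of a constructor is inductive or coinductive, and every infinite branch of a term must cross infinitely many coinductive premises. These trees form a term space.

Depth is measured there by counting coinductive premises only, but the reductions are the same. That depth is at most ours, which gives one direction. Conversely, by König's lemma, the positions of $s_\eta$ below at most $d$ coinductive premises have length less than some $L$. Once $s_\xi$ agrees with $s_\eta$ up to length $L$ and the steps have depth at least $L$, the convergence conditions of [1] hold at $d$.

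Any other branch condition that ignores finite prefixes also gives a term space, so arbitrary alternations of fixed points are covered too.

### 2.2 A coinduction principle for each power of $\omega$

We write $X;Y$ for composition of relations from left to right, and put
$$\overline X=\{(f(s_1,\dots,s_k),f(t_1,\dots,t_k)) : s_i\mathrel Xt_i\text{ for all }i\}.$$
Sorting the steps of a reduction by argument gives the following standard fact.

**Fact 1.** *If a reduction from $s$ to $t$ has length at most $\mu$ and no root step, then $s\mathrel{\overline{\to^{\le\mu}}}t$.*

**Lemma 2.** *Let $\alpha=\omega^\gamma$ with $1\le\gamma<\omega_1$.*

1. ${\to^{\le\alpha}}\subseteq{\to^{<\alpha}};\overline{\to^{\le\alpha}}$.
2. *If $X\subseteq{\to^{<\alpha}};\overline X$, then $X\subseteq{\to^{\le\alpha}}$.*
3. $\overline{\to^{\le\alpha}}\subseteq{\to^{\le\alpha}}$.

*Proof.* (1) Cut the reduction after its last root step, if there is one, and apply Fact 1 to the rest. The first part is shorter than $\alpha$ because $\alpha$ is a limit.

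(2) Let $s\mathrel Xt$. We build terms $s^0=s,s^1,\dots$ such that $s^n$ agrees with $t$ at positions of length less than $n$, and $s^n|_p\mathrel Xt|_p$ at each position $p$ of length $n$. There are finitely many such $p$, and we apply the hypothesis at each in turn. Ordinals below $\alpha$ are closed under addition, so this reduces $s^n$ to $s^{n+1}$ in fewer than $\alpha$ steps, all of depth at least $n$. The concatenation has length at most $\alpha$ and ends in $t$.

(3) By (1), the relation ${\to^{\le\alpha}}\cup\overline{\to^{\le\alpha}}$ satisfies the hypothesis of (2). ∎

The annotated relation $\to^\infty_\gamma$ of [1] is the greatest $X$ with $X\subseteq{\leadsto_\gamma};\overline X$, where
$${\leadsto_\gamma}=\Big({\to}\cup\bigcup_{\delta<\gamma}\overline{\to^\infty_\delta}\Big)^*.$$
The validity condition on its derivations is automatic. Along an infinite branch the annotation is eventually constant, and from then on the branch follows a branch of a fixed term.

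**Proposition 3.** *For every $\gamma<\omega_1$, ${\to^\infty_\gamma}={\to^{\le\omega^{1+\gamma}}}$.*

*Proof.* By Lemma 2 it suffices to show ${\leadsto_\gamma}={\to^{<\omega^{1+\gamma}}}$, and we use induction on $\gamma$. The case $\gamma=0$ is clear, and the inclusion $\subseteq$ follows from Lemma 2(3). For $\gamma>0$, a reduction shorter than $\omega^{1+\gamma}$ splits into finitely many pieces of length at most $\omega^{1+\delta}$, for some $\delta<\gamma$. Cut these at their root steps and apply Fact 1. ∎

## 3 Compression to a power of $\omega$

**Theorem 4.** *Let $\alpha=\omega^\gamma$ with $1\le\gamma<\omega_1$. In every rewriting system the following are equivalent:*

1. ${\to^\infty}={\to^{\le\alpha}}$;
2. ${\to^{\le\alpha+1}}={\to^{\le\alpha}}$;
3. $\overline{\to^{\le\alpha}};{\to_{\rm root}}\subseteq{\to^{\le\alpha}}$.

The property $\mathfrak Q$ of [1] requires ${\to^\infty_\delta};{\to}\subseteq{\to^*};{\to^\infty_\delta}$ for every $\delta$ such that $\mathfrak P_\delta$ holds. (We read $\mathfrak P_0$ as true, as intended there.) By Proposition 3, this inclusion is condition (2) for $\alpha=\omega^{1+\delta}$. So the inclusion at $\delta$ by itself characterises compression to length $\omega^{1+\delta}$. For ordinary compression only $\delta=0$ is needed, and only for root steps.

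*Proof.* Clearly (1) implies (2), and (2) implies (3) by Lemma 2(3). Assume (3), and write $\Rightarrow$ for $\to^{\le\alpha}$. Lemma 2(1) and the identity $\beta+\alpha=\alpha$ for $\beta<\alpha$ give
$${\Rightarrow};{\to_{\rm root}}\subseteq{\Rightarrow}.\tag{$*$}$$

We show by induction on $\mu$ that $X_\mu:={\Rightarrow};{\to^{\le\mu}}$ is contained in $\Rightarrow$. Let $s\Rightarrow t\to^{\le\mu}u$. If the second reduction has root steps, let $t'$ be the target of the last one. That step is preceded by fewer than $\mu$ steps, so the induction hypothesis and $(*)$ give $s\Rightarrow t'$. If there is no root step, let $t'=t$.

In both cases $s\Rightarrow t'\mathrel{\overline{\to^{\le\mu}}}u$. Lemma 2(1) gives $s\to^{<\alpha}s'\mathrel{\overline\Rightarrow}t'$, and then $s'\mathrel{\overline{X_\mu}}u$. Thus $X_\mu\subseteq{\to^{<\alpha}};\overline{X_\mu}$, and Lemma 2(2) concludes. ∎

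Condition (3) can be checked one rule at a time. Call $l\to r$ a *pattern rule* if $l$ is finite and linear, the variables of $r$ occur in $l$, and all instances of $r$ are terms. The next lemma is the pattern extraction and filling of [1] at $\delta=0$.

**Lemma 5.** *If $l\to r$ is a pattern rule of the system and $s\to^{\le\omega}\sigma l$, then $s\to^{\le\omega}\sigma r$.*

*Proof.* Applying Lemma 2(1) along $l$ gives $s\to^*\tau l$, with $\tau x\to^{\le\omega}\sigma x$ for each variable $x$ of $l$. Then $\tau l\to\tau r$. Finally $\tau r\to^{\le\omega}\sigma r$ by Lemma 2(2), applied to the union of $\to^{\le\omega}$ with the pairs $(\tau r',\sigma r')$ for subterms $r'$ of $r$. ∎

## 4 The spectra of infinitary rewriting

### 4.1 A characterisation of spectra

For $s\to^\infty t$, let $\ell(s,t)$ be the least length of a reduction from $s$ to $t$. The *spectrum* of a system is the set of these ordinals.

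Write an ordinal in Cantor normal form as $\omega^{\gamma_1}+\dots+\omega^{\gamma_k}$ with $\gamma_1\ge\dots\ge\gamma_k$. Its *factors* are the sums $\omega^{\gamma_i}+\dots+\omega^{\gamma_j}$ of consecutive terms.

**Theorem 6.** *A set $S$ of countable ordinals is the spectrum of a rewriting system if and only if:*

- **(S1)** *$0\in S$, and $1\in S$ unless $S=\{0\}$;*
- **(S2)** *every factor of an element of $S$ belongs to $S$;*
- **(S3)** *if $\gamma\ge1$ and $S$ has an element above $\omega^\gamma$, then $\omega^\gamma+1\in S$.*

*Every such $S$ is the spectrum of a single-sorted first-order system with ground, possibly infinite rules and symbols of arity at most one. The signature is countable if $S$ is.*

Conditions (S1) and (S2) are elementary, and (S3) is Theorem 4. The substance is that there is no further constraint. For example, $\omega\cdot3$ can be needed in a system where $\omega\cdot2+1$ never is.

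**Corollary 7.** *For countable $\alpha\ge1$, let $\tau(\alpha)$ be the least $\beta>\alpha$ such that, in every system, ${\to^{\le\beta}}={\to^{\le\alpha}}$ implies ${\to^\infty}={\to^{\le\alpha}}$. Then $\tau(\alpha)=\alpha+1$ if $\alpha$ is an infinite power of $\omega$. Otherwise $\tau(\alpha)$ is the least power of $\omega$ above $\alpha$.*

*Proof.* The first case is Theorem 4. In the second, let $\beta$ be the least power of $\omega$ above $\alpha$. A spectrum that avoids $(\alpha,\beta]$ has no element above $\beta$, by (S3) and (S2). On the other hand,
$$\{0,1\}\cup\{\omega^\delta,\ \omega^\delta+1:1\le\delta<\omega_1\}$$
is a spectrum by Theorem 6. It avoids $(\alpha,\beta)$ and is unbounded. ∎

*Proof of Theorem 6: necessity.* If every step has equal source and target, then $S=\{0\}$. Otherwise $1\in S$. This gives (S1), and (S3) is the implication from (2) to (1) in Theorem 4.

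For (S2), split the length of a shortest reduction as $a+b+c$, where $b$ is a factor and $a,c$ collect the earlier and later terms of the normal form. Suppose the middle segment can be replaced by one of length $b'<b$. If $c=0$, this shortens the reduction. Otherwise write $c=\omega^\zeta+c'$ with $c'<c$, where $\zeta$ is at most the last exponent of $b$. Then $b'+\omega^\zeta\le b$, so $b'+c\le b+c'<b+c$, and the reduction is again shortened. Hence the middle segment is shortest, and $b\in S$. ∎

The rest of the section proves sufficiency.

### 4.2 Networks

We work with infinite words over a countable alphabet, with the product topology. Let $x{\restriction}n$ be the prefix of $x$ of length $n$. The *ball* $[u]$ is the set of infinite words extending the finite word $u$.

A *network* is a countable set of infinite words, its *points*, with a set of directed *edges* between distinct points. The *depth* of an edge is the length of the longest common prefix of its ends. A *path* of length $\mu$ is a continuous sequence $(x_\xi)_{\xi\le\mu}$, starting at a point, in which each $(x_\xi,x_{\xi+1})$ is an edge. By continuity, depths tend to infinity at limits, so a path has finitely many edges of each depth.

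A network is *complete* if every path ends at a point. For a ball $B$, let $\ell_B(x,y)$ be the least length of a path from $x$ to $y$ inside $B$, if there is one. For $\mu$ zero or a limit and $n<\omega$, put $\lfloor\mu+n\rfloor=\mu+\min(n,1)$.

**Lemma 8.** *For every complete network there is a ground first-order system, over countably many unary symbols, whose spectrum is the set of ordinals $\lfloor\ell_B(x,y)\rfloor$.*

*Proof.* Take one unary symbol for each nonempty finite word. For a point $x$, let $x^{(d)}$ be the infinite term whose symbols, read from the root, are $x{\restriction}(d+1),x{\restriction}(d+2),\dots$. Include the rule $x^{(d)}\to y^{(d)}$ whenever a nonempty finite path leads from $x$ to $y$ inside $[x{\restriction}d]$.

A term with no subterm $x^{(d)}$ is a normal form. Write any other term as $C[x^{(d)}]$ with the context $C$ as short as possible. Its redexes are among the $x^{(d')}$ with $d'\ge d$, and contracting one gives $C[y^{(d)}]$ with $y{\restriction}d'=x{\restriction}d'$. The context can be shortened only if $d\ge1$ and its last symbol is $x{\restriction}d$. As $x{\restriction}d$ never changes, $C$ remains shortest throughout any reduction.

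Replace each step of such a reduction by a finite path witnessing its rule. A step on $x^{(d')}$ is expanded inside $[x{\restriction}d']$, so the result is continuous and is a path in $[x{\restriction}d]$. Its limits are points by completeness. This expansion preserves the value of $\lfloor\cdot\rfloor$ on lengths.

Conversely, a path in $[x{\restriction}d]$ gives a reduction of the same length, where an edge $(z,z')$ of depth $d'$ is performed on $z^{(d')}$. Any finite final segment can be merged into one step. Hence $\ell(C[x^{(d)}],C[y^{(d)}])=\lfloor\ell_{[x{\restriction}d]}(x,y)\rfloor$. ∎

### 4.3 Realising a power of $\omega$

Let $E_\gamma$ be the set of ordinals $n$ and $\omega^\delta+n$, with $n<\omega$ and $1\le\delta<\gamma$.

**Lemma 9.** *For every $\gamma<\omega_1$ there is a network $W_\gamma$ with a closed set of points, a start $o$ and an end $e=*^\omega$, such that:*

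- **(a)** *no edge leaves $e$, and every point is reached from $o$ by a path of length at most $\omega^\gamma$;*
- **(b)** *if $\gamma\ge1$, then $o\ne e$, and $\ell_B(x,e)=\omega^\gamma$ for every point $x\ne e$ and ball $B$ containing $x$ and $e$;*
- **(c)** *for points $x,y\ne e$ and any ball $B$, $\ell_B(x,y)\in E_\gamma$ whenever it is defined.*

The idea is to provide *keys*. A key of level $\delta$ takes $\omega^\delta$ steps to reach, and it then replaces a journey shorter than $\omega^{\delta+1}$ by one edge. A decreasing index prevents an infinite chain of such edges.

*Proof.* The network $W_0$ is the single point $o=e$. Let $\gamma\ge1$, and suppose $W_\delta$ is built for all $\delta<\gamma$.

**Construction.** Choose a nondecreasing sequence $(\beta_n)$ of ordinals below $\gamma$ such that every $\delta<\gamma$ is at most some $\beta_n$. The points are $e$ and the elements of the *components*
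$$C_{n,\delta,j}=\{*^n\langle\delta,j\rangle\,x:x\in W_\delta\}\qquad(n,j<\omega,\ \delta<\gamma).$$
This set is countable and closed. The component $C_{n,\delta,j}$ has *height* $n$ and *level* $\delta$. It inherits the edges of $W_\delta$, called *inner* edges. Its *start* and *key* are the copies of the start and end of $W_\delta$. Let $o$ be the start of $C_{0,0,0}$.

For $y\ne e$, let $h(y)$ be the height of its component, and let $c(y)$ be the least length of an inner path to $y$ from the start of that component. At level $\delta$ we have $c(y)\le\omega^\delta$, with equality for the key if $\delta\ge1$. Call $y$ *$\delta$-accessible from height $n$* if
$$c(y)<\omega^{\delta+1}\qquad\text{and}\qquad\big(h(y)\le n\ \text{ or }\ \beta_{h(y)}\le\delta\big).$$

Fix an injection $\iota$ of the points into $\omega$. For $x,y$ in *different* components, add an *outer* edge from $x$ to $y$ in two cases:

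- a *reset*, if $y$ is a start and $h(y)\le h(x)$;
- a *jump*, if $x$ is a key of level $\delta$, $\iota(y)<\iota(x)$, and $y$ is $\delta$-accessible from height $h(x)$.

No edge enters or leaves $e$. An outer edge has depth $\min(h(x),h(y))$, so infinitely many outer edges force a path to converge to $e$. Hence a path that avoids $e$ has finitely many outer edges. Between them it stays in one component, because components are closed.

**Step 1: shortcuts.** *If $x\ne e$, $\delta<\gamma$, and $y$ is $\delta$-accessible from height $h(x)$, then a path of length at most $1+\omega^\delta+1$ leads from $x$ to $y$ inside $[*^{\min(h(x),h(y))}]$.*

Choose $j$ such that $C_{h(x),\delta,j}$ contains neither $x$ nor $y$, and its key has index greater than $\iota(y)$. Reset to its start, follow an inner path to its key, and jump to $y$.

Every $y\ne e$ is $\delta$-accessible from every height when $\delta$ is the maximum of its level and $\beta_{h(y)}$. So any two points of $[*^b]$ other than $e$ are joined inside that ball by a path shorter than $\omega^\gamma$. By visiting the heights $h(x)+1,h(x)+2,\dots$ in turn, we reach $e$ from $x$ inside $[*^{h(x)}]$ in at most $\omega^\gamma$ steps. This proves (a) and the upper bound in (b).

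**Step 2: short paths.** Fix $\theta\ge1$, and call a key *strong* if its level is at least $\theta$. An edge leaving a strong key either decreases $\iota$ or leads to a start, and a start is not a strong key. So every infinite path reaches, after finitely many steps, a point other than a strong key.

*Let a path shorter than $\omega^\theta$ avoid $e$ and lead from $x$, not a strong key, to $y$. Then:*

1. *$y$ is not a strong key;*
2. *$h(y)\le h(x)$ or $\beta_{h(y)}<\theta$;*
3. *$c(y)<\omega^\theta$, provided the path has an outer edge.*

We argue by induction on the number of outer edges. An inner segment preserves height. By (b) for its component, it is too short to reach a strong key from another point. It also preserves the inequality $c<\omega^\theta$.

An outer edge is therefore a reset, or a jump from a key of level $\delta<\theta$. Its target $z$ satisfies $c(z)<\omega^\theta$, so $z$ is not a strong key. Either the height does not increase or $\beta_{h(z)}<\theta$. Since $(\beta_n)$ is nondecreasing, (2) is preserved.

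**Step 3: the lower bound in (b).** A path from $x\ne e$ to $e$ has limit length. If it is shorter than $\omega^\gamma$, it has a final segment of length $\omega^\theta$ with $1\le\theta<\gamma$. After dropping finitely many steps, this segment does not begin at a strong key. Step 2 applies to all its proper initial segments. Since $\beta_n\ge\theta$ for large $n$, the heights along it are bounded. This contradicts convergence to $e$.

**Step 4: proof of (c).** By induction, a path that is shortest among the inner paths in a given ball has length in $E_\gamma$. This settles the case where $B$ is not of the form $[*^b]$, since $B$ then meets only one component.

Let $B=[*^b]$, and take a shortest path from $x$ to $y$ in $B$, of length $\mu$. Step 1 gives $\mu<\omega^\gamma$. We may assume that $\mu$ is infinite, say $\omega^\delta\le\mu<\omega^{\delta+1}$ with $1\le\delta<\gamma$. Put $\theta=\delta+1$. Dropping finitely many steps leaves a shortest path of the same length, so we may assume that $x$ is not a strong key.

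If the path is inner, we are done. Otherwise Step 2 shows that $y$ is $\delta$-accessible from height $h(x)$. Step 1 then gives $\mu\le\omega^\delta+1$, so $\mu\in E_\gamma$. ∎

### 4.4 Realising a sum of powers

Fix countable ordinals $\gamma_1\ge\dots\ge\gamma_k\ge1$, and put $\lambda_{ij}=\omega^{\gamma_i}+\dots+\omega^{\gamma_{j-1}}$ for $1\le i<j\le k+1$.

**Lemma 10.** *There is a complete network partitioned into layers $X_1,\dots,X_k,X_{k+1}=\{t\}$ with the following properties. No edge leaves $t$, and some point of $X_1$ reaches $t$. If $x\in X_i$ with $i\le k$, $y\in X_j$, and $\ell_B(x,y)$ is defined, then $i\le j$ and*
$$\begin{cases}\ell_B(x,y)\in E_{\gamma_i}&\text{if }j=i,\\ \ell_B(x,y)\in\{\omega^{\gamma_i},\ \omega^{\gamma_i}+1\}&\text{if }j=i+1\le k,\\ \ell_B(x,y)=\lambda_{ij}&\text{otherwise.}\end{cases}$$

*Proof.* **Construction.** We build the layers backwards from $t=*^\omega$. Some points will be *gates*, each with a finite *rank* $r(w)$. For the other points, including $t$, put $r(w)=\infty$.

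Suppose $X_{i+1}$ is built, and let $w\in X_{i+1}$. Put $d=r(w)+1$ if $w$ is a gate, and $d=0$ otherwise. The *wire* $W(w)$ is the image of $W_{\gamma_i}$, with its edges, under
$$e\mapsto w,\qquad *^n\,a\,x\mapsto\big(w{\restriction}(d+n)\big)\,a_w\,x\quad(a\ne*),$$
where the $a_w$ are fresh letters. This map adds $d$ to the length of common prefixes. So $W(w)$ is closed, and Lemma 9 applies to its intersection with any ball. The set $W^\circ(w)=W(w)\setminus\{w\}$ accumulates at $w$. Let $P_i$ be the disjoint union of the sets $W^\circ(w)$.

For every finite prefix $u$ of a point of $P_i$, create countably infinitely many gates $g=u\,b_g\,*^\omega$ *attached at $u$*. Here $b_g$ is a fresh letter, and $r(g)=|u|$. The layer $X_i$ consists of $P_i$ and these gates. Freshness gives:

> $(\dagger)$ The letter $b_g$ of a gate $g\in X_{i+1}$ occurs in no other point of $X_{i+1}$. Among the points of $P_i$, it occurs exactly in those of $W^\circ(g)$, just after the first $r(g)$ letters.

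Fix an injection $\iota:X_i\to\omega$. In addition to the edges of the wires, add:

- a *switch* from each point of $W^\circ(w)$ to the start of $W(g)$, for each gate $g\in X_{i+1}$ with $g\ne w$ and $r(g)\le r(w)$;
- an *exit* from each gate $g\in X_i$ to each $y\in X_i$ with $\iota(y)<\iota(g)$.

**The shape of paths.** A path starting in $X_i$ first takes finitely many exits. Once in $P_i$, it cannot return to a gate of $X_i$. After its first switch it moves among wires of gates of nonincreasing rank. By $(\dagger)$, a switch out of $W^\circ(g)$ has depth at most $r(g)$. So there are finitely many switches in this layer.

Between switches the path stays in a closed wire. It can leave the layer only by reaching the end of a wire, which lies in $X_{i+1}$. By Lemma 9(b) this takes at least $\omega^{\gamma_i}$ steps. Thus the network is complete, and every path from $X_i$ to $X_j$ with $j>i$ has length at least $\lambda_{ij}$.

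**Distances within a layer.** Whether a switch is available depends only on the wire containing its source. So the wire segments that precede switches can be deleted from any path within $X_i$. Some shortest path in $B$ therefore consists of finitely many edges followed by a path in a single $W^\circ(w)$. If this last part is infinite, it accounts for the whole length and is shortest within $W(w)\cap B$. Lemma 9(c) gives $\ell_B(x,y)\in E_{\gamma_i}$.

**Distances to the next layer.** We claim that for all $x\in P_i\cap B$ and $y\in X_{i+1}\cap B$, a path of length at most $\omega^{\gamma_i}+1$ leads from $x$ to $y$ in $B$.

Let $x\in W^\circ(w)$ and $B=[v]$. If $y=w$, Lemma 9(b) gives a path of length $\omega^{\gamma_i}$. This always applies when $i=k$.

Suppose $y\ne w$. By $(\dagger)$, the common prefix $v$ of $x$ and $y$ contains no letter of a gate of $X_{i+1}$. It follows that $|v|\le r(w)$, and that $v$ is a prefix of a point of $P_{i+1}$. So infinitely many gates of $X_{i+1}$ are attached at $v$. Choose such a gate $g\ne w$ with $\iota(g)>\iota(y)$. Its wire lies in $B$. Switch to that wire, follow it to $g$, and exit to $y$. The length is $1+\omega^{\gamma_i}+1=\omega^{\gamma_i}+1$.

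**Distances to later layers.** Let $x\in P_i\cap B$ and $y\in X_j\cap B$ with $j\ge i+2$. Since wires accumulate at their ends, we can choose $y_{j-1}\in W^\circ(y)\cap B$, and then $y_m\in W^\circ(y_{m+1})\cap B$ for $i<m<j-1$. Use the claim to travel from $x$ through $y_{i+1},\dots,y_{j-1}$, and then follow $W(y)$ to $y$. The length is at most
$$(\omega^{\gamma_i}+1)+\dots+(\omega^{\gamma_{j-2}}+1)+\omega^{\gamma_{j-1}}=\lambda_{ij}.$$
In particular every point of $P_1$ reaches $t$.

Finally, let $x$ be a gate. A path in $B$ from $x$ to a later layer begins with finitely many exits, leading to a point of $P_i\cap B$. These steps are absorbed by the infinite lengths above, so the same upper bounds hold. ∎

*Proof of Theorem 6: sufficiency.* For each $\lambda\in S$ we build a system $R_\lambda$ whose spectrum contains $\lambda$ and is contained in $S$. If $\lambda=n$ is finite, take constants and rules $c_0\to c_1\to\dots\to c_n$.

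Otherwise write $\lambda=\omega^{\gamma_1}+\dots+\omega^{\gamma_k}+n$ with $\gamma_k\ge1$. Apply Lemma 8 to the network of Lemma 10. The resulting spectrum consists of ordinals of three kinds:

- $0$, $1$, $\omega^\delta$ and $\omega^\delta+1$ with $1\le\delta<\gamma_1$, which lie in $S$ by (S1)–(S3);
- $\omega^{\gamma_i}+1$ with $i<k$, which lies in $S$ by (S3);
- factors of $\lambda$, which lie in $S$ by (S2).

Now add fresh constants and the rules $t^{(0)}\to c_1\to\dots\to c_n$. A subterm $t^{(0)}$ is necessarily the outermost subterm of the form $x^{(d)}$, and no other rule rewrites inside it. The new shortest lengths are therefore of the form $m$ or $\lambda_{i,k+1}+m$ with $1\le m\le n$. These are factors of $\lambda$. The ordinal $\lambda$ itself occurs, starting from $x^{(0)}$ for a point $x\in X_1$ that reaches $t$.

Take the union of the systems $R_\lambda$ over disjoint signatures. All symbols have arity at most one, so a term has redexes of at most one $R_\lambda$. Symbols of the other systems can only occur in an inert context above them. The spectrum of the union is thus the union of the spectra, which is $S$. ∎

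## 5 The effectiveness of compression

### 5.1 Computable compression

We unfold the definition of $\to^\infty_\gamma$. A *derivation* of rank $\gamma$ is a finite list of consecutive *items*. An item is a step, or a *tuple* $(d_1,\dots,d_k)$ of derivations acting on the arguments of the root symbol. The last item is a tuple of derivations of rank $\gamma$, and all other tuples have smaller rank.

A derivation of rank $0$ is *compressed*. We write it as $(\rho;c_1,\dots,c_k)$, where $\rho$ is a finite reduction.

Assume the signature is countable and effectively coded. Terms and derivations are then coded by functions on the integers. A derivation records its endpoints at each node. A step records its endpoints, its position and a certificate for the root step used. Any notion of certificate will do, and for a rule we use the rule and the substitution. Ranks are not part of the code. A map on codes is *computable* if an oracle Turing machine computes it.

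**Theorem 11.** *The following are equivalent.*

1. *A computable map sends every derivation to a compressed derivation with the same endpoints.*
2. *A computable map $\mathsf{swap}$ sends every tuple of compressed derivations from $s$ to $t$, together with a root step $t\to t'$, to a compressed derivation from $s$ to $t'$.*

*Proof.* The input in (2), followed by a trivial tuple, is a derivation of rank $1$. So (1) implies (2).

Assume (2). We first append a step to $c=(\rho;c_1,\dots,c_k)$, by recursion on its position. At the root, apply $\mathsf{swap}$ and prefix $\rho$ to the result. At position $i\cdot p$, append the step at $p$ to $c_i$.

Next let $c$ be a compressed derivation from $s$ to $t$, and let $d$ be a derivation from $t$ to $u$. Define $\mathsf{comp}(c,d)$ by processing the items of $d$ in order, updating $c$ as follows:

- a step is appended to $c$;
- a tuple $(d_1,\dots,d_k)$ replaces each component $c_i$ by $\mathsf{comp}(c_i,d_i)$.

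By the recursion theorem, an oracle machine implements these equations, evaluating intermediate objects only when they are queried.

We show by induction on the rank $\gamma$ of $d$ that the output is a totally defined compressed derivation from $s$ to $u$. All tuples but the last have smaller rank. So the value $(\rho';c'_1,\dots,c'_k)$ reached before the last tuple $(d_1,\dots,d_k)$ is total and correct. A query about the root of the output is answered from $\rho'$ and the endpoints. A query about the node at address $i\cdot p$ is passed to the node at address $p$ of $\mathsf{comp}(c'_i,d_i)$.

A second induction, on the length of the address and for all inputs of rank $\gamma$ at once, shows that every query terminates and every node is a correct inference. Taking for $c$ the trivial derivation from $s$ to $s$ proves (1). ∎

**Corollary 12.** *Compression is computable for every system given by pattern rules. This includes left-linear first-order systems with finite left-hand sides, and cut-elimination in $\mu\mathsf{MALL}^\infty$ over countably many atoms.*

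*Proof.* The proof of Lemma 5 computes $\mathsf{swap}$. It unfolds the given derivations along the finite term $l$, applies the rule, and inserts the remaining derivations at the variables of $r$. The root steps of $\mu\mathsf{MALL}^\infty$ replace finite linear patterns by finite patterns [1, §4.2]. ∎

### 5.2 Compression for finite first-order systems

A first-order system is *finite* if it has finitely many symbols and rules, and both sides of each rule are finite. A derivation is *regular* if it has finitely many distinct subderivations.

**Theorem 13.**

1. *The compression property of finite first-order systems is $\Pi^1_2$-complete.*
2. *Some finite system with the compression property has a regular derivation of $s\to^\infty t$ for which no reduction from $s$ to $t$ of length at most $\omega$ is hyperarithmetical.*

So the map $\mathsf{swap}$ is a real hypothesis, and the two quantifiers over reductions in Theorem 4 cannot be simplified. The proof combines the non-left-linear rule of [3] with recurrence in nondeterministic machines, in the manner of Harel [6].

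Consider a nondeterministic Turing machine $M$ with a work tape and a one-way input $X\in\{0,1\}^\omega$. Some transitions, which only change the state, are marked as *ticks*. A run is *live* if it ticks infinitely often.

We define a finite system $R_M$. Its symbols include unary $\mathsf 0,\mathsf 1$, so that $X$ is a term. A configuration is a term $q(l,r,x,z)$, where $q$ is the state, $l,r$ encode the work tape using symbols that have no rules, $x$ is the unread input, and $z$ is a stream to be output. Transitions other than ticks become left-linear rules in the usual way [13], and leave $z$ unchanged. With $b$ ranging over $\{\mathsf 0,\mathsf 1\}$, the remaining rules are:
$$\begin{aligned}
&q(l,r,x,b(z))\to b(q'(l,r,x,z))\quad\text{for each tick from }q\text{ to }q',\\
&c\to b(c),\qquad f(x,x)\to x,\qquad f(x,y)\to q_0(\mathsf{nil},\mathsf{nil},x,x),\qquad f(x,y)\to h(x,x),\\
&h(b(x),z)\to h(x,z),\qquad h(g(x_1,\dots,x_m),z)\to z\quad\text{for each symbol }g\notin\{\mathsf 0,\mathsf 1\}.
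\end{aligned}$$

**Lemma 14.** *$R_M$ has the compression property iff $M$ has a live run on every input. Moreover, every reduction of length at most $\omega$ from $f(X,c)$ to $X$ computes a live run on $X$.*

*Proof.* Suppose $M$ has a live run on every input. All rules except $f(x,x)\to x$ are pattern rules. By Theorem 4 and Lemma 5, it suffices to show that $s_1\to^{\le\omega}t$ and $s_2\to^{\le\omega}t$ imply $f(s_1,s_2)\to^{\le\omega}t$. There are three cases, in which $w$ denotes a finite binary word.

- If $s_1=w(g(\dots))$ with $g\notin\{\mathsf 0,\mathsf 1\}$, then $f(s_1,s_2)\to h(s_1,s_1)\to^*s_1\to^{\le\omega}t$.
- If $s_1=w(y)$ with $y$ a variable, then $t=s_1$ is finite. No reduction of length $\omega$ converges to a finite term, so $f(s_1,s_2)\to^*f(t,t)\to t$.
- If $s_1=X$ is an infinite binary word, then $t=X$. Rewrite to $q_0(\mathsf{nil},\mathsf{nil},X,X)$ and follow a live run. After $n$ ticks the term begins with $X{\restriction}n$ and the steps have depth $n$, so the reduction converges to $X$.

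Conversely, $f(X,c)\to^{\le\omega}f(X,X)\to X$ for every $X$. Consider a reduction of length at most $\omega$ with these endpoints. Its first root step applies to some $f(X,w(c))$, so it does not use $f(x,x)\to x$. It cannot lead to $h(X,X)$, since all reducts of that term have root $h$. Hence it leads to $q_0(\mathsf{nil},\mathsf{nil},X,X)$. The rest of the reduction is a run of $M$ on $X$, and it reaches $X$ only if that run is live. ∎

*Proof of Theorem 13.* We use two classical results of Kleene [11, Ch. 16].

- There is a decidable predicate $K$ for which the set
$$\{e:\forall X\in\{0,1\}^\omega\ \exists Y\in\omega^\omega\ \forall n\ K(e,X{\restriction}n,Y{\restriction}n)\}$$
is $\Pi^1_2$-complete.
- There is a decidable predicate $K'$ such that $\forall n\,K'(Y{\restriction}n)$ has a solution $Y\in\omega^\omega$, but no hyperarithmetical solution.

(1) By Theorem 4, compression says that for every reduction of length $\omega+1$ there is one of length at most $\omega$ with the same endpoints. Being a reduction of one of these lengths is arithmetical in its code, so the property is $\Pi^1_2$.

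For hardness, let $M_e$ work in rounds. In round $n$ it tests $K(e,X{\restriction}n,Y{\restriction}n)$ and stops if the test fails. Otherwise it ticks, reads $X(n)$, and guesses $Y(n)$ by a nondeterministic loop without ticks. By Lemma 14, $e\mapsto R_{M_e}$ is a many-one reduction from the set above.

(2) Build $M$ in the same way from $K'$. It has a live run on every input, so $R_M$ has the compression property. The reduction $f(\mathsf 0^\omega,c)\to^{\le\omega}f(\mathsf 0^\omega,\mathsf 0^\omega)\to\mathsf 0^\omega$ has a regular derivation, obtained by repeating $c\to\mathsf 0(c)$. By Lemma 14, any reduction of length at most $\omega$ with these endpoints computes a live run, and hence a solution $Y$. It is therefore not hyperarithmetical. ∎

## 6 Conclusion and further work

We have established the following.

1. Compression to any infinite power of $\omega$ is equivalent to one condition on root steps.
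2. Conditions (S1)–(S3) describe all spectra, and they determine the optimal test length for compression to every countable $\alpha\ge1$.
3. Compression is computable exactly when appending one root step is. This can fail for finite systems with the compression property, and that property is $\Pi^1_2$-complete.

The systems realising arbitrary spectra have infinite left-hand sides, which the framework of [1] allows. Conditions (S1)–(S3) remain necessary for finite systems, but only countably many sets can be their spectra. We leave open which sets these are.
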